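\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\calT}{{\mathcal T}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\ph}{\operatorname{ph}}

\newtheorem*{theoremsn}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Topological Nonrigidity of Mapping Class Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Mapping Class Group, Teichm\"uller Space, Borel Conjecture,
Proper Rigidity, Equivariant Surgery, Pontryagin Class}
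\subjclass{57K20, 57R67, 57S30, 32G15, 19J10}

\begin{abstract}
We show that in every genus $g\geq 4$ the mapping class group has
infinitely many smooth proper actions on $\R^{6g-6}$ with the
equivariant proper homotopy type of Teichm\"uller space. No two are
topologically conjugate, even on subgroups of finite index. In complex
dimension at least three, we calculate the proper structure set of
every finite manifold cover of moduli space, and we show that some such
cover is properly homotopy equivalent to a parallelizable manifold.
\end{abstract}

\maketitle

\section{Introduction}
Let $M$ be a closed aspherical manifold. The \textit{Borel Conjecture}
predicts that every homotopy equivalence from a closed manifold to $M$
is homotopic to a homeomorphism. It is a principal reason for studying
the Whitehead group of $\pi_1(M)$ and the Isomorphism Conjectures of
Farrell and Jones. When $M$ is not compact one asks the same question
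for proper homotopy equivalences. When the group has torsion one asks
it equivariantly.

The Borel Conjecture is known in high dimensions for almost flat
manifolds, by Farrell and Hsiang \cite{FH}; for nonpositively curved
manifolds, by Farrell and Jones \cite{FJ}; and for hyperbolic and
CAT(0) fundamental groups, by Bartels and L\"uck \cite{BL}. For mapping
class groups, Berkove, Juan-Pineda and Lu \cite{BJL} proved the Fibered
Isomorphism Conjecture for the pure groups of genus at most two, and
Bartels and Bestvina \cite{BB} proved the $K$- and $L$-theoretic
conjectures in every genus. Consequently the high-dimensional manifold
covers of moduli space are rigid under those homotopy equivalences which
are already homeomorphisms outside a compact set. In this paper we study
what happens without this hypothesis, both for the manifold covers and
for the moduli orbifold itself.

Write $\Gamma_g^n$ for the pure and $\hat\Gamma_g^n$ for the full
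mapping class group of an orientable surface of genus $g$ with $n$
punctures. These groups act properly on the Teichm\"uller space
$\calT=\calT_g^n$, which has complex dimension $d=3g-3+n$. A
\textit{fake Teichm\"uller space} is a smooth $2d$-manifold with a
smooth proper action which is equivariantly properly homotopy equivalent
to $\calT$ (see Definition \ref{fake}). Our main result is that there
are many of them.

\begin{theoremsn}{\rm\textbf{\ref{full}.}}
Let $g\geq 4$ and $n\geq 0$. Then $\hat\Gamma_g^n$ has infinitely many
fake Teichm\"uller spaces, all diffeomorphic to $\R^{2d}$. No two of
these actions are topologically conjugate, even after restricting to
subgroups of finite index and identifying the subgroups by an arbitrary
isomorphism.
\end{theoremsn}

The actions are distinguished by their rational Pontryagin classes.
Theorem \ref{realize} shows that these classes can be moved in any
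direction that the cohomology of the group allows. For torsion-free
subgroups we obtain a complete classification.

\begin{theoremsn}{\rm\textbf{\ref{structure}.}}
Let $d\geq 3$, and let $\Gamma\subseteq\hat\Gamma_g^n$ be torsion-free
of finite index. The normal invariant is a bijection from the proper
structure set of $\calT/\Gamma$ to $[B\Gamma,G/Top]$.
\end{theoremsn}

On a deep enough subgroup, the tangent bundle can be made trivial.

\begin{theoremsn}{\rm\textbf{\ref{parallel}.}}
Let $d\geq 3$. There is a torsion-free subgroup
$\Gamma\subseteq\Gamma_g^n$ of finite index such that $\calT/\Gamma$ is
properly homotopy equivalent to a parallelizable smooth $2d$-manifold.
\end{theoremsn}

The closest earlier work is that of Chang and Weinberger \cite{CW}. They
used Wall's $\pi$-$\pi$ theorem to show that arithmetic manifolds of
$\Q$-rank at least three have finite covers which are not properly
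rigid. Theorem \ref{structure} follows their method, with the curve
complex in place of the Tits building. For groups with torsion, Connolly
and Ko\'zniewski \cite{CK} and Connolly, Davis and Khan \cite{CDK}
obtained exotic cocompact actions from Nil and UNil groups. Those
actions become standard on a torsion-free subgroup of finite index,
while ours do not.

Two new facts about moduli space make Theorems \ref{full} and
\ref{parallel} possible. The first is that every orbit type stratum
either satisfies the $\pi$-$\pi$ condition at infinity or has as its
closure an affine variety of dimension at most two. This lets us do
surgery one stratum at a time, in the manner of Browder and Quinn
\cite{BQ}, although the usual gap hypotheses fail. The second is that
the tangent bundle of moduli space is stably fiber homotopically trivial
on a finite cover. Our methods leave open the case $d=2$, and they give
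no exotic actions of the whole group for the closed surfaces of genus
$2$ and $3$.

In section 2 we prove the equivariant surgery theorem that we need. In
section 3 we study the strata of moduli space, and in section 4 we
construct the fake Teichm\"uller spaces. Section 5 contains the
calculation of structure sets, and section 6 the parallelizable
examples. The appendix collects the facts about finite quotients used in
section 6.

\section{An extension of the $\pi$-$\pi$ theorem}
We begin with some terminology. Let $G$ be a finite group. A
\textit{$G$-triad} is a compact smooth $G$-manifold $Y$ whose boundary
is the union of two invariant faces $\partial_0Y$ and $\partial_1Y$,
meeting along their common boundary $\partial_{01}Y$. For a subset
$X\subseteq Y$ we put $\partial_aX=X\cap\partial_aY$. Let $Y_H$ be the
set of points with isotropy group exactly $H$. A \textit{stratum} is a
connected component of some $Y_H$. A $G$-map is \textit{isovariant} if
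it preserves isotropy groups. We say that a map $f$ to $Y$ is an
\textit{equivalence over} $X$ if $f^{-1}(X)\to X$ is a homotopy
equivalence. Connected spaces are understood to be nonempty.

We use Wall's theorem in its relative form, for ordinary rather than
simple homotopy equivalences.

\begin{theorem}\label{wall}\cite[Chapters 3, 4 and 17D]{W}
Let $X$ be a triad of dimension at least $6$, with $X$ and $\partial_0X$
connected and $\pi_1(\partial_0X)\to\pi_1(X)$ an isomorphism. A degree
one normal map of triads to $X$ which is an equivalence over
$\partial_1X$ and $\partial_{01}X$ is normally cobordant, relative to
$\partial_1$, to a homotopy equivalence of triads.
\end{theorem}

It is convenient to describe normal maps by means of Thom spaces.

\begin{definition}
A {\it normal datum} on a $G$-triad $Y$ is a pair $(E,t)$, where
\begin{enumerate}
\item $E$ is a smooth $G$-vector bundle over $Y$ of rank
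$k\geq\dim Y+3$, and each isotropy group $G_y$ acts trivially on $E_y$;
\item $t$ is a $G$-invariant based map from the Thom space of $E$ to
$S^k=\R^k\cup\{\infty\}$, of degree $\pm1$ on each fiber.
\end{enumerate}
The datum is {\it regular} if $t$ is smooth near $t^{-1}(0)$, and $0$ is
a regular value of $t$ and of its restrictions over $\partial_0Y$,
$\partial_1Y$ and $\partial_{01}Y$.
\end{definition}

A regular datum determines a $G$-triad $N=t^{-1}(0)$ and a projection
$f:N\to Y$. The map $f$ is isovariant, and
\begin{equation}\label{tangent}
TN\oplus\R^k\cong f^*(TY\oplus E).
\end{equation}
When $G$ is trivial, $f$ is a degree one normal map. Since $k$ is large,
the Pontryagin--Thom construction realizes any normal cobordism of $f$
by a homotopy of $t$.

Suppose that $x\in E$ has isotropy group $H$. As $t$ is invariant,
$dt_x$ vanishes on the nontrivial $H$-summands of $T_xE$. Hence
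\begin{equation}\label{onto}
\text{$dt_x$ is onto if and only if its restriction to
$T_x(E|Y^H)$ is onto.}
\end{equation}
For this reason equivariant transversality presents no difficulty.

\begin{lemma}\label{transverse}
(1) A datum which is regular over a neighborhood of a closed invariant
set $C$ is homotopic, relative to $C$, to a regular datum.

(2) If two data are joined by a smooth path of regular data, then their
triads $N$ are $G$-diffeomorphic, and their projections are homotopic
through isovariant maps of triads.
\end{lemma}

\begin{proof} By smoothing and averaging we may assume that $t$ is
smooth near its zero set. Choose a smooth invariant function
$\varphi\geq 0$ on $Y$ which vanishes near $C$, and which vanishes only
at points over which $t$ is regular. By Sard's theorem there are
arbitrarily small $c\in\R^k$ which are regular values of $t/\varphi$ on
every $E|Y^H$ and all its faces, over the set $\{\varphi>0\}$. For small
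such $c$, the map $t-\varphi c$ is regular. This proves (1).

For (2), the union of the zero sets is a compact $G$-manifold with
corners which submerses onto the parameter interval, as do all of its
lateral faces. Integrate an invariant lift of the unit vector field
which is tangent to these faces.
\end{proof}

Call $f$ \textit{good over} an invariant subset $P\subseteq Y$ if it is
an equivalence over $P\cap Y_H$ for every $H$. The next theorem is a
version of the isovariant surgery of Browder and Quinn \cite{BQ}. We
include a proof because we need to allow strata of low dimension.

\begin{theorem}\label{main}
Let $(E,t)$ be a regular datum on a $G$-triad $Y$, with $f$ good over
$\partial_1Y$ and $\partial_{01}Y$. Assume that each stratum $X$
satisfies one of the following conditions:
\begin{enumerate}
\item $\dim X\leq 5$, and $f$ is an equivalence over $X$ and
$\partial_0X$;
\item $\dim X\geq 6$, $\partial_0X$ is connected, and
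$\pi_1(\partial_0X)\to\pi_1(X)$ is an isomorphism.
\end{enumerate}
Then $t$ is homotopic, relative to a neighborhood of $\partial_1Y$, to a
regular datum whose projection is good over $Y$ and $\partial_0Y$, and
gives $G$-homotopy equivalences $N\to Y$ and
$\partial_0N\to\partial_0Y$.
\end{theorem}

\begin{proof} We induct on the number of strata, the empty triad being
trivial. Let $F\subseteq Y_H$ be a stratum of least dimension. It is
closed, so $GF$ is a compact submanifold.

We first arrange that $f$ is an equivalence over $F$ and all its faces.
In case (1) this is already so, and we leave $t$ alone. In case (2), let
$W$ be the stabilizer of $F$ in $N_G(H)/H$. It acts freely on $F$, and
the datum descends to the triad $F/W$. Theorem \ref{wall} applies to
$F/W$ and gives the required homotopy of $t$ over $GF$. Extend it to an
invariant homotopy over $Y$ which is stationary near $\partial_1Y$ and
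ends in a map that is smooth near its zero set. By (\ref{onto}) this map
is regular over a neighborhood of $GF$, and Lemma \ref{transverse} makes
it regular everywhere. The hypotheses of the theorem are preserved,
since in case (2) there are no strata of type (1).

Choose a closed invariant tubular neighborhood $V$ of $GF$, compatible
with the faces of $Y$. Let $\Sigma$ be its sphere bundle and let $Y'$ be
the closure of $Y\setminus V$. Identify $E|V$ with the pullback of
$E|GF$, and set
$$t_s(v,e)=t(sv,e),\qquad 0\leq s\leq 1.$$
If $V$ is thin enough, then each $t_s$ is regular over $V$, over
$\Sigma$, and over their intersections with the faces of $Y$. The
projection of $t_0^{-1}(0)$ to $V$ is a map of disk bundles covering the
$G$-homotopy equivalence $f^{-1}(GF)\to GF$. By Lemma \ref{transverse},
$f$ is therefore good, and a $G$-homotopy equivalence, over $V$, over
$\Sigma$, and over their intersections with the faces of $Y$.

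The same description shows that $V\setminus GF$ and its preimage are
equivariant open collars on $\Sigma$ and its preimage. So if $P$ is any
of $Y$, $\partial_0Y$, $\partial_1Y$, $\partial_{01}Y$, then $f$ is good
over $P$ if and only if it is good over $P\cap Y'$. Make $Y'$ into a
triad, rounding a corner, by
$$\partial_0Y'=\partial_0Y\cap Y',\qquad
\partial_1Y'=(\partial_1Y\cap Y')\cup\Sigma.$$
The gluing lemma for homotopy equivalences shows that $f$ is good over
$\partial_1Y'$ and $\partial_{01}Y'$. Each stratum of $Y'$ is obtained
from a stratum of $Y$ by removing a collar, so it satisfies (1) or (2).
By induction we may change $t$ over $Y'$, away from $\partial_1Y'$, so
that the conclusion holds for $Y'$. Gluing $V$ back along $\Sigma$ gives
the conclusion for $Y$.
\end{proof}

\section{Fixed sets in moduli space}
We now check condition (2) of Theorem \ref{main} for moduli space.
Varieties are complex and quasi-projective, and in this section all
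dimensions are complex dimensions.

A smooth variety $F$ carries a proper nonnegative real algebraic
function. Such a function has finitely many critical values, so $F$ is
the union of a compact manifold $F_0$ and an open collar on
$\partial F_0$. We call $F_0$ a \textit{core}. The collar can be made
compatible with a given smooth closed subvariety or, by averaging, with
an algebraic action of a finite group.

\begin{definition}
Let $U$ be a nonempty Zariski open subset of a smooth connected variety
$F$. We say that $U$ is {\it carried by infinity in $F$} if the
complement of every compact subset of $F$ contains an open set $W$, with
$F\setminus W$ compact, such that $U\cap W$ is connected and
$\pi_1(U\cap W)\to\pi_1(U)$ is an isomorphism.
\end{definition}

\begin{remark}\label{collar}
Suppose that $U$ is a product in the collar. Then $U$ is carried by
infinity if and only if $U\cap\partial F_0$ is connected and its
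inclusion in $U$ is an isomorphism on $\pi_1$. To see this, interleave
subcollars with the sets $W$.
\end{remark}

Our basic tool is the Lefschetz theorem of Goresky and MacPherson
\cite[Part II, 1.2]{GM}. Let $U\subseteq\mathbb{P}^N$ be a smooth
connected locally closed subvariety of dimension $e$, and let $L_\delta$
be the $\delta$-neighborhood of an arbitrary hyperplane. For small
$\delta$, the map $\pi_i(U\cap L_\delta)\to\pi_i(U)$ is bijective for
$i<e-1$.

\begin{lemma}\label{carried}
Let $F$ be a smooth connected variety of dimension $e\geq 3$, and let
$Z$ and $D$ be proper closed subvarieties, possibly empty or reducible.
\begin{enumerate}
\item If $F$ is affine, then $F\setminus Z$ is carried by infinity in
$F$.
\item Suppose that every codimension one component of $Z$ is a component
of $D$, and that no codimension one component of $D$ is compact. If
$F\setminus D$ is carried by infinity in $F$, then so is $F\setminus Z$.
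\item Suppose that $e\geq 4$, that $D$ is a smooth divisor with affine
aspherical components, and that $F\setminus D$ is affine. Then
$F\setminus D$ is carried by infinity in $F$.
\end{enumerate}
\end{lemma}

\begin{proof} Case (1): Embed $F$ as a closed subvariety of $\C^N$, and
apply the Lefschetz theorem to $F\setminus Z$ and the hyperplane at
infinity.

Case (2): Deleting a subvariety of codimension at least two from a
complex manifold changes neither $\pi_0$ nor $\pi_1$. So we may replace
$D$ by $D\cup Z$. Let $W$ be as in the definition, for $F\setminus D$.
Then $W\setminus Z$ is connected. For $A=W$ and for $A=F$, the map
$\pi_1(A\setminus D)\to\pi_1(A\setminus Z)$ is onto. Its kernel is
normally generated by the meridians in $A$ of those codimension one
components of $D$ which do not lie in $Z$. Each of these components
meets $W$, as it is not compact. Hence the isomorphism
$\pi_1(W\setminus D)\to\pi_1(F\setminus D)$ carries the first kernel
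onto the second.

Case (3): Choose compatible cores $D_0\subseteq F_0$, and let $X$ be the
complement in $F_0$ of an open tubular neighborhood of $D_0$. Then
$\partial X=(X\cap\partial F_0)\cup\Sigma$, where $\Sigma$ is a circle
bundle over $D_0$, attached along $\Sigma|\partial D_0$. The affine
variety $F\setminus D$ is the union of $X$ and an open collar. By (1)
and Remark \ref{collar}, $\partial X$ is connected and
$\pi_1(\partial X)\cong\pi_1(X)$. In the same way, each component $D_1$
of $D_0$ has connected boundary and
$\pi_1(\partial D_1)\cong\pi_1(D_1)$. Since $\pi_2(D_1)=0$, the homotopy
sequences of the circle bundles give
$\pi_1(\Sigma|\partial D_1)\cong\pi_1(\Sigma|D_1)$. By van Kampen's
theorem, $X\cap\partial F_0$ is connected and has the same fundamental
group as $\partial X$. Now use Remark \ref{collar} again.
\end{proof}

We also need the following well-known fact.

\begin{lemma}\label{thin}
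Let $F$ be the quotient of $\calT_h^r$ by a freely acting group of
finite index in the image of $\hat\Gamma_h^r$. If $3h-3+r\geq 3$, then
$F$ is carried by infinity in itself.
\end{lemma}

\begin{proof} The sets of surfaces with a geodesic shorter than
$\epsilon$ are cofinal among the open subsets of $F$ with compact
complement. For small $\epsilon$, the preimage of this set in
$\calT_h^r$ has the homotopy type of the curve complex \cite{I2}. By
Harer \cite{H}, that complex is simply connected when $3h-3+r\geq 3$.
\end{proof}

Now let $\Gamma\subseteq\hat\Gamma_g^n$ have finite index. Choose a
subgroup $\Lambda\subseteq\Gamma$ of finite index which is normal in
$\hat\Gamma_g^n$, is pure, and acts trivially on the mod $3$ homology of
the surface. Then $\Lambda$ is torsion-free, $\calM=\calT/\Lambda$ is a
smooth variety with a universal curve, and $G=\Gamma/\Lambda$ acts
algebraically.

Let $X$ be a stratum of $\calM$. Its closure $F$ is a component of a
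fixed set, and so is a smooth closed subvariety. We have
$X=F\setminus Z$, where $Z$ is a union of components of fixed sets of
larger subgroups.

We recall the standard description of $F$ \cite{MH}. It is covered by
the fixed set $\calT^H$ of a finite subgroup $H\subseteq\Gamma$. Realize
$H$ on the surface $S$, with its punctures filled in. Call a point of
$S/H$ \textit{distinguished} if it is a branch point or the image of a
puncture. Say that $S/H$ has genus $h$ and $r$ distinguished points.
Then $\calT^H\cong\calT_h^r$, and $F$ is a quotient of the kind in Lemma
\ref{thin}, of dimension $e=3h-3+r$. Dividing the universal curve by $H$
gives a finite morphism from $F$ to the coarse moduli space of type
$(h,r)$.

Only the codimension one part of $Z$ affects fundamental groups. The
Riemann--Hurwitz equation shows that for $h\geq 2$ it is usually empty.

\begin{lemma}\label{hurwitz}
Assume that $h\geq 2$ and $(h,r)\neq(2,0)$. Let $K\supsetneq H$ be a
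finite group such that $\calT^K$ has codimension one in $\calT^H$. Then
$(h,r)$ is $(3,0)$, $(2,1)$ or $(2,2)$. Moreover $S/H\to S/K$ is a
hyperelliptic double cover, and in the last two cases the distinguished
points form a single fiber.
\end{lemma}

\begin{proof} Let $S/H\to S/K$ have degree $k\geq 2$, and let $h'$ be
the genus of $S/K$. Let $b$, $s_1$ and $s_2$ be the numbers of
distinguished points of $S/K$ having no, exactly one, and at least two
distinguished preimages. Put $s=s_1+s_2$. Then $r\geq s+s_2$, and
$s\geq 1$ if $r\geq 1$. The codimension of $\calT^K$ is
$$c=3h-3h'+r-s-b.$$
A point which is not distinguished, but lies over a distinguished point,
is ramified. So the Riemann--Hurwitz equation gives
$$2h-2\geq k(2h'-2)+b\,\frac{k}{2}+s_1\frac{k-1}{2}.$$
Eliminating $b$, we find
$$c\geq (h-1)\left(3-\frac4k\right)+h'-1+s\left(1-\frac1k\right).$$
By assumption either $h\geq 3$, or $h=2$ and $s\geq 1$. In both cases
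the right side exceeds $1$ unless $k=2$ and $h'=0$. Thus $S/H$ is
hyperelliptic. Its distinguished set consists of $s_1$ Weierstrass
points and $s_2$ conjugate pairs, and
$$c=(3h-3+s_1+2s_2)-(2h-1+s_2)=h-2+s.$$
Hence $(h,s)$ is $(3,0)$ or $(2,1)$.
\end{proof}

\begin{theorem}\label{strata}
Let $X$ be a stratum of $\calM$, with closure $F$ of dimension $e$. If
$e\leq 2$, then $F$ is affine. If $e\geq 3$, then $X$ is carried by
infinity in $F$.
\end{theorem}

\begin{proof} The coarse moduli spaces with $h\leq 1$ or $(h,r)=(2,0)$
are affine, so in these cases $F$ is affine. They include all cases with
$e\leq 2$, and for $e\geq 3$ we apply Lemma \ref{carried}(1). In the
other cases, if $Z$ has no component of codimension one, we apply Lemma
\ref{thin} and Lemma \ref{carried}(2) with $D$ empty.

The three types in Lemma \ref{hurwitz} remain. Let $D\subseteq F$ be the
set where, respectively, $S/H$ is hyperelliptic, the distinguished point
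is a Weierstrass point, or the two distinguished points are conjugate.
By Lemma \ref{hurwitz}, $D$ contains every codimension one component of
$Z$. A curve of genus at least two has at most one hyperelliptic
involution. So the preimage of $D$ in $\calT_h^r$ is a disjoint union of
genus zero Teichm\"uller spaces, and $D$ is a smooth divisor with affine
aspherical components. The dimension $e$ is $6$, $4$ or $5$.

We claim that $F\setminus D$ is affine. For type $(3,0)$ it is finite
over the moduli space of smooth plane quartics. For the other two types,
pass to the quotient of $S/H$ by the hyperelliptic involution. This
shows that $F\setminus D$ is finite over the quotient by a finite group
of $\calT_0^7/\Gamma_0^7$, or of
$$(\calT_0^6/\Gamma_0^6)\times
(\mathbb{P}^1\times\mathbb{P}^1\setminus\text{diagonal}),$$
respectively. All of these varieties are affine. Parts (3) and (2) of
Lemma \ref{carried} complete the proof.
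\end{proof}

\section{Full mapping class groups}
We keep the notation $\Gamma$, $\Lambda$, $G$ and $\calM$ of the last
section, and we assume that $d\geq 3$.

\begin{definition}\label{fake}
A {\it fake Teichm\"uller space} for $\Gamma$ is a smooth $2d$-manifold
$X$ with a smooth proper $\Gamma$-action and an isovariant
$\Gamma$-homotopy equivalence $X\to\calT$. We require that this map, a
homotopy inverse, and the two homotopies all be proper modulo $\Gamma$.
\end{definition}

Such an $X$ is contractible and simply connected at infinity. By
Stallings' theorem \cite{St} it is diffeomorphic to $\R^{2d}$. Put
$$P(\Gamma)=\bigoplus_{i\geq 1}H^{4i}(\Gamma;\Q).$$
For a real vector bundle $\xi$, let $\ph(\xi)$ be the positive degree
part of the Chern character of $\xi\otimes\C$. It carries the same
information as the rational Pontryagin classes. The tangent bundle of
$X/\Lambda$ gives a $G$-invariant class, which we denote by
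$\ph(X)\in P(\Gamma)$.

\begin{theorem}\label{realize}
Let $d\geq 3$, let $\Gamma\subseteq\hat\Gamma_g^n$ be any subgroup of
finite index, and let $u\in P(\Gamma)$. There is an integer $m>0$ such
that, for every $j\in\Z$, some fake Teichm\"uller space $X_j$ for
$\Gamma$ satisfies
$$\ph(X_j)=\ph(\calT)+jmu.$$
\end{theorem}

\begin{proof} Let $M$ be a $G$-invariant core of $\calM$, regarded as a
triad with $\partial_0M=\partial M$ and $\partial_1M$ empty. By Theorem
\ref{strata} and Remark \ref{collar}, each stratum of complex dimension
at least three satisfies condition (2) of Theorem \ref{main}.

Let $A\subseteq\calM$ be the union of the other strata. By Theorem
\ref{strata} it is a finite union of closed affine subvarieties of
complex dimension at most two. So $A$ is itself affine, and
$H^i(A;\Q)=0$ for $i>2$. Put $Q=M/G$ and $B=(A\cap M)/G$. This is a pair
of finite polyhedra \cite{Il}, with $H^*(Q;\Q)=H^*(\Gamma;\Q)$ and
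$H^i(B;\Q)=0$ for $i>2$. Therefore $u$ lifts to a class $\tilde u$ on
$Q/B$.

Rational $KO$-theory is detected by the Pontryagin character, so some
nonzero multiple of $\tilde u$ is of the form $\ph(\xi)$. The group
$J(Q/B)$ of stable fiber homotopy types of vector bundles is finite
\cite{At}. Replacing $\xi$ by a multiple, we obtain a stably fiber
homotopically trivial $\xi$ with $\ph(\xi)=m\tilde u$ and $m>0$.

Represent $j\xi$ by a bundle of large rank $k$. Choose a map from its
Thom space to $S^k$ which has degree $\pm1$ on each fiber and is a
linear isomorphism on the fiber over the base point. The projection
$Q\to Q/B$ is homotopic to a map which sends a whole neighborhood of $B$
to the base point. Pull back along this map and along $M\to Q$. We
obtain a normal datum $(E,t)$ on $M$ such that, near $A\cap M$, the
bundle $E$ is trivial and $t$ is the projection to the fiber. By Lemma
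\ref{transverse} we can make the datum regular without changing it near
$A\cap M$. Then $f$ is a diffeomorphism there, so the strata in $A$
satisfy condition (1) of Theorem \ref{main}.

That theorem now gives an isovariant $G$-homotopy equivalence of pairs
$(N,\partial N)\to(M,\partial M)$. Attach open collars, and let $X_j$ be
the pullback of the covering $\calT\to\calM$. The group $\Gamma$ acts on
$X_j$ through its actions on $\calT$ and, by way of $G$, on $N$. This
makes $X_j$ a fake Teichm\"uller space, and (\ref{tangent}) gives its
Pontryagin character.
\end{proof}

Say that two actions of $\Gamma$ are \textit{virtually conjugate} if
there is a homeomorphism between the spaces which is equivariant for
some isomorphism between two subgroups of finite index.

\begin{corollary}\label{distinct}
If $u\neq 0$, then no two of the spaces $X_j$ with $j\geq 1$ are
virtually conjugate, and none is virtually conjugate to $\calT$.
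\end{corollary}

\begin{proof} We may take $X_0=\calT$. Suppose that $X_j$ and $X_l$ are
virtually conjugate. The surface is not closed of genus two, since
$\Gamma_2^0$ has virtual cohomological dimension $3$ and $u\neq 0$. For
every other surface with $d\geq 3$, Ivanov \cite{I1} and Korkmaz
\cite{Ko} proved that an isomorphism between subgroups of finite index
is conjugation by an element $\gamma$ of the extended mapping class
group.

Shrink $\Lambda$ so that it lies in both subgroups and is normal in the
extended group. We get a homeomorphism $X_j/\Lambda\to X_l/\Lambda$
inducing conjugation by $\gamma$. Rational Pontryagin classes are
topological invariants \cite{N}, so
$$\gamma^*(\ph(\calT)+lmu)=\ph(\calT)+jmu$$
in $H^*(\Lambda;\Q)$. As $\gamma$ acts on $\calT/\Lambda$ by a
diffeomorphism, it fixes $\ph(\calT)$. Thus $l\gamma^*u=ju$. The
restriction of $u$ to $\Lambda$ is nonzero and $\gamma^*$ has finite
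order, so $j=\pm l$.
\end{proof}

\begin{theorem}\label{full}
Let $g\geq 4$ and $n\geq 0$. Then $\hat\Gamma_g^n$ has infinitely many
fake Teichm\"uller spaces, all diffeomorphic to $\R^{2d}$, no two of
which are virtually conjugate.
\end{theorem}

\begin{proof} By Corollary \ref{distinct}, it is enough to show that
$P(\hat\Gamma_g^n)\neq 0$. Let
$\kappa_i\in H^{2i}(\hat\Gamma_g^n;\Q)$ be the Miller--Morita--Mumford
classes, pulled back from the closed surface. We recall the standard
argument that $\kappa_{g-2}\neq 0$.

On the Deligne--Mumford space $\overline{\calM}_{g,n}$, consider
$\varepsilon=\lambda_g\lambda_{g-1}\psi_1\cdots\psi_n$. This class
vanishes on the normalization of every boundary divisor. Indeed, the
product of the $\psi_i$ vanishes on the divisors with a rational tail,
for dimension reasons, and $\lambda_g\lambda_{g-1}$ vanishes on the
others \cite{Fa}. A class which is zero on the open moduli space is a
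sum of Gysin images from these divisors \cite[8.2.8]{D}, so it is
annihilated by $\varepsilon$. But
$$\int_{\overline{\calM}_{g,n}}\kappa_{g-2}\,\varepsilon=
\prod_{i=0}^{n-1}(2g-2+i)
\int_{\overline{\calM}_g}\kappa_{g-2}\lambda_g\lambda_{g-1},$$
and Faber \cite{Fa} proved that the last integral is nonzero.

By Morita \cite{M2}, $\kappa_{g-2}$ is a polynomial in the $\kappa_i$
with $1\leq i\leq g/3$. Since $g-2>g/3$, some product of at least two of
these classes is nonzero. It contains either a factor of even index or
two factors of odd index. In both cases we get a nonzero element of
$P(\hat\Gamma_g^n)$.
\end{proof}

\section{Calculations}
In this section $\Gamma$ is torsion-free, and we classify all the
manifolds with the proper homotopy type of $\calT/\Gamma$.

\begin{definition}
The {\it proper structure set} $\calS^p(\calT/\Gamma)$ consists of the
proper homotopy equivalences $f:W\to\calT/\Gamma$, where $W$ is a
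topological $2d$-manifold without boundary. We identify $f$ with
$f':W'\to\calT/\Gamma$ when $f'\circ\phi$ is properly homotopic to $f$
for some homeomorphism $\phi$.
\end{definition}

Lower algebraic $K$-theory enters through the following consequence of
the Farrell--Jones Conjecture.

\begin{theorem}\label{vanish}\cite{BB}
If $\Gamma$ is a torsion-free subgroup of a mapping class group, then
$\tilde K_0(\Z\Gamma)=0$ and $Wh(\Gamma)=0$.
\end{theorem}

\begin{theorem}\label{structure}
Let $d\geq 3$, and let $\Gamma\subseteq\hat\Gamma_g^n$ be torsion-free
of finite index. The normal invariant is a bijection
$\calS^p(\calT/\Gamma)\to[B\Gamma,G/Top]$.
\end{theorem}

\begin{proof} Let $M$ be a core of $\calT/\Gamma$. By Lemma \ref{thin},
$\partial M$ is connected and $\pi_1(\partial M)\cong\pi_1(M)$, so the
relative surgery obstruction groups vanish. By the topological surgery
sequence \cite{KS,W}, normal invariants classify the homotopy
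equivalences of pairs $(N,\partial N)\to(M,\partial M)$ up to
$h$-cobordism, and every element of $[M,G/Top]$ occurs. As
$Wh(\Gamma)=0$, the $h$-cobordisms are products.

It remains to see that every proper homotopy equivalence
$f:W\to\calT/\Gamma$ comes from such a pair. Having a single tame end
with fundamental group $\Gamma$ is a proper homotopy invariant, so it is
true of $W$. Siebenmann's obstruction \cite{Si,KS} to adding a boundary
lies in $\tilde K_0(\Z\Gamma)=0$. Thus $W$ is a compact manifold $N$
with an open collar attached. After a proper homotopy, $f$ is a product
on the collars. Its restriction $\partial N\to\partial M$ is a homotopy
equivalence, because $f$ induces an equivalence of the systems of
neighborhoods of infinity.
\end{proof}

\begin{corollary}
Let $\Gamma$ be as in Theorem \ref{structure}.
\begin{enumerate}
\item A proper structure on $\calT/\Gamma$ is determined by its rational
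Pontryagin classes up to finitely many possibilities.
\item Infinitely many homeomorphism types of $2d$-manifolds have the
proper homotopy type of $\calT/\Gamma$ if and only if $P(\Gamma)\neq 0$.
\item If $g\geq 3$, then $\calS^p(\calT/\Gamma)$ has more than one
element.
\end{enumerate}
\end{corollary}

\begin{proof} The group $[B\Gamma,G/Top]$ is finitely generated, and the
Pontryagin character identifies its rationalization with $P(\Gamma)$.
This proves (1) and, with Corollary \ref{distinct}, also (2). Localized
at $2$, the space $G/Top$ has $K(\Z/2,2)$ as a factor \cite{MM}. For
$g\geq 3$ the class $\kappa_1$ is rationally nonzero, as in the proof of
Theorem \ref{full} or by Harer's calculation of $H^2$. So
$H^2(\Gamma;\Z/2)\neq 0$, which proves (3).
\end{proof}

\begin{example}
The pure group $\Gamma_0^n$ is torsion-free, with Poincar\'e polynomial
$(1+2t)(1+3t)\cdots(1+(n-2)t)$. For $n=6$ the classifying space is a
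$3$-complex, so the structure set is $H^2(\Gamma_0^6;\Z/2)$ and has
exactly $2^{26}$ elements. For $n\geq 7$ there are infinitely many
homeomorphism types.
\end{example}

\section{Other examples}
Call a vector bundle \textit{virtually $J$-trivial} if its pullback to
some finite cover is stably fiber homotopically trivial. We will show
that the tangent bundle of moduli space has this property. The use of
finite quotients to remove finite obstructions follows Deligne and
Sullivan \cite{DS}, and the use of the torus bundle in the next lemma
follows Sullivan \cite{Su}. Finite theories and inflated classes are
defined in the Appendix.

\begin{lemma}\label{flat}
A flat real vector bundle $V$ with monodromy in $GL_k(\Z)$, over a
finite connected complex $X$, is virtually $J$-trivial.
\end{lemma}

\begin{proof} We may assume that $V$ is oriented, with Thom class $U$.
Let $\mathbb{S}'$ be the Postnikov truncation of the sphere spectrum in
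degrees at most $\dim X$. Let $\mathbb{I}$ be the fiber of
$\mathbb{S}'\to H\Z$. It has finitely many nonzero homotopy groups, all
finite, so some $m>0$ annihilates all $\mathbb{I}$-cohomology groups.
Let $h$ be the finite theory $\mathbb{S}'/m$.

Let $A\to X$ be the torus bundle obtained from $V$ by dividing by the
lattice. A degree one map $T^k\to S^k$ gives a class $c\in h^k(T^k)$. By
Lemma \ref{good}, $c$ is inflated from $(\Z/N)^k$ for some $N$. Pass to
a finite cover of $X$ on which the monodromy is trivial mod $N$. Then
$\Z^k\to(\Z/N)^k$ extends to $\pi_1(A)=\Z^k\rtimes\pi_1(X)$, so $c$
extends to $A$.

The vertical tangent bundle of $A$ is the pullback of $V$. So the
fiberwise Pontryagin--Thom construction gives a stable map from the Thom
space $X^V$ to $A_+$, which on a fiber represents the fundamental class
of $T^k$. Pulling back $c$, we see that the reduction of $U$ mod $m$
lifts to $\tilde h^k(X^V)$.

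The obstruction to lifting $U$ to $\mathbb{S}'$ lies in
$\tilde{\mathbb{I}}^{k+1}(X^V)$. We have just shown that it vanishes mod
$m$, so it is a multiple of $m$, and hence zero. For dimension reasons
$U$ then lifts to a stable map $X^V\to S^k$. This map has degree one on
each fiber, so it is a stable fiber homotopy trivialization.
\end{proof}

\begin{theorem}\label{jtrivial}
The tangent bundle of $\calT_g^n/\Gamma$ is virtually $J$-trivial for
every torsion-free $\Gamma\subseteq\Gamma_g^n$ of finite index.
\end{theorem}

\begin{proof} It suffices to treat one subgroup $\Gamma$. For $g=0$ the
moduli space is an open subset of $\C^d$. For $g=1$, a finite cover is
an open subset of a fiber power of the universal elliptic curve over an
open modular curve. Its tangent bundle is pulled back from that curve,
and so is trivial.

Let $g\geq 2$. Let $B$ be a finite manifold cover of the moduli space of
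closed surfaces, let $p:C\to B$ be the universal curve, and let $\omega$
be its vertical cotangent bundle. The classifying space for stable
spherical fibrations has finite homotopy groups. So there is an $m>0$
such that, over every finite complex of dimension at most $6g$, a stable
bundle which is divisible by $m$ is fiber homotopically trivial. We
stress that $m$ does not change when we pass to a cover.

Let $h$ be connective complex $K$-theory mod $m$, truncated above degree
$6g$. This is a finite theory. On a finite complex of dimension at most
$6g$, a $K$-theory class is divisible by $m$ exactly when its image in
$h^0$ is zero.

By Lemma \ref{euler}, the images of $\omega-1$ and $(\omega-1)^2$ in
$h^0(C)$ are inflated. The first has rank zero, so it vanishes on a
finite cover of $C$. Thus $\omega$ is virtually $J$-trivial. The second
vanishes on a fiber of $p$. By Lemma \ref{fiber} we may replace $B$ by a
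finite cover, and $C$ by its pullback, so that $(\omega-1)^2=mx$ for
some $x\in K(C)$.

Let $p_!:K(C)\to K(B)$ be the index homomorphism, and let $\mathbb{E}$
be the Hodge bundle. The families index theorem \cite{AS} gives
$$p_!(1)=1-\mathbb{E}^*,\qquad p_!(\omega)=\mathbb{E}-1,\qquad
p_!(\omega^2)=T^*B.$$
Since $\omega^2=(\omega-1)^2+2\omega-1$, we conclude that
$$T^*B=m\,p_!(x)+2\mathbb{E}+\mathbb{E}^*-3.$$
As real bundles, $\mathbb{E}$ and $\mathbb{E}^*$ are both isomorphic to
the flat bundle whose fiber is the first real cohomology of the surface.
So $TB$ is virtually $J$-trivial, by the choice of $m$ and Lemma
\ref{flat}.

Finally, a finite cover of the moduli space with $n$ punctures is an
open subset of the $n$-fold fiber power of $C$. Its tangent bundle is a
sum of pullbacks of $TB$ and $\omega^*$, and so it too is virtually
$J$-trivial.
\end{proof}

\begin{theorem}\label{parallel}
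Let $d\geq 3$. There is a torsion-free subgroup
$\Gamma\subseteq\Gamma_g^n$ of finite index such that $\calT/\Gamma$ is
properly homotopy equivalent to a parallelizable smooth $2d$-manifold.
\end{theorem}

\begin{proof} By Theorem \ref{jtrivial} we can choose $\Gamma$ so that
the stable normal bundle $E$ of a core $M$ is fiber homotopically
trivial. A trivialization gives a normal datum $(E,t)$, which we may
take to be regular. By Lemma \ref{thin}, Theorem \ref{main} applies with
$G$ trivial. It gives a homotopy equivalence of pairs
$(N,\partial N)\to(M,\partial M)$, and $TN$ is stably trivial by
(\ref{tangent}). The interior of $N$ is connected and not compact, so it
is parallelizable.
\end{proof}

\begin{remark}
For closed surfaces, Grothendieck--Riemann--Roch gives
$p_1(\calT/\Gamma)=\kappa_2$ rationally, and this class is nonzero for
large $g$ \cite{M1}. In that range no finite cover of the manifold in
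Theorem \ref{parallel} is homeomorphic to a finite cover of moduli
space. On the other hand, an open parallelizable $2d$-manifold immerses
in $\C^d$ \cite{Hi}, and so it has a complex structure. A subgroup of
finite index therefore acts holomorphically, freely and properly on a
contractible complex manifold of dimension $3g-3$, by an action which is
not virtually conjugate to the one on Teichm\"uller space.
\end{remark}

\section{Appendix}
A \textit{finite theory} is a cohomology theory $h$ for which
$\bigoplus_ih^i(*)$ is finite. It is built in finitely many stages from
ordinary cohomology with finite coefficients. A class in $h^*(X)$ is
\textit{inflated} if it is pulled back from $BQ$ by a homomorphism from
$\pi_1(X)$ to a finite group $Q$.

\begin{lemma}\label{good}
Let $h$ be a finite theory.
\begin{enumerate}
\item If $X$ is a torus or a closed orientable aspherical surface, then
$h^*(X)$ is the direct limit of $h^*(BQ)$ over the finite quotients $Q$
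of $\pi_1(X)$.
\item $h^*(K(\Z,2))$ is the direct limit of the groups
$h^*(K(\Z/N,2))$.
\end{enumerate}
\end{lemma}

\begin{proof} By the five lemma, we need only treat ordinary cohomology
with finite coefficients. Then (1) holds because free abelian groups and
surface groups are good in the sense of Serre \cite[I.2.6]{Se}. For (2),
the fiber of $K(\Z,2)\to K(\Z/N,2)$ is $K(N\Z,2)$. The reduced
cohomology of these fibers vanishes in the direct limit, so the Serre
spectral sequence gives the result.
\end{proof}

Let $p:C\to B$ and $\omega$ be as in the proof of Theorem
\ref{jtrivial}. Write $\pi$ for the fundamental group of a fiber, and
$\Pi=\pi_1(C)\subseteq\Gamma_g^1$. We have the Birman sequence
$$1\to\pi\to\Pi\to\pi_1(B)\to 1.$$

\begin{lemma}\label{euler}
Every class in $h^*(C)$ which is pulled back along the classifying map
$C\to K(\Z,2)$ of $\omega$ is inflated.
\end{lemma}

\begin{proof} By Lemma \ref{good}(2), it is enough to show that the
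reduction of $c_1(\omega)$ mod $N$ is inflated, for each $N$. Let
$\Gamma_{g,1}$ be the mapping class group of the surface with one
boundary component. Up to sign, $c_1(\omega)$ is the class of the
central extension
$$1\to\Z\to\Gamma_{g,1}\to\Gamma_g^1\to 1,$$
whose kernel is generated by the boundary twist $\tau$.

The group $\Gamma_{g,1}$ acts on a free group of rank $2g$, and $\tau$
acts with infinite order, as conjugation by the boundary word. For each
prime $\ell$, the free group is residually a finite $\ell$-group. So the
order of $\tau$ on its characteristic finite $\ell$-quotients is an
unbounded power of $\ell$. Taking a product over the primes dividing
$N$, and dividing by the image of $\tau^N$, we find a finite quotient
$\tilde Q$ of $\Gamma_{g,1}$ in which $\tau$ has order exactly $N$. The
extension above, reduced mod $N$, is pulled back from
$\tilde Q/\langle\tau\rangle$.
\end{proof}

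\begin{lemma}\label{fiber}
Let $y\in h^*(C)$ be an inflated class which vanishes on a fiber of $p$.
Then $y$ vanishes on the pullback of $C$ to some finite cover of $B$.
\end{lemma}

\begin{proof} Say that $y$ is pulled back from $z\in h^*(BQ)$ by
$\rho:\Pi\to Q$. By Lemma \ref{good}(1), there is a characteristic
subgroup $R\subseteq\pi$ of finite index such that $\rho$ induces a map
$\bar\rho:\pi/R\to Q$ with $\bar\rho^*z=0$.

The profinite completion of $\pi$ has trivial center \cite{An}. So there
is a characteristic subgroup $R'\subseteq R$ of finite index in $\pi$
such that the center of $\pi/R'$ maps trivially to $\pi/R$. Let
$\Pi'\subseteq\Pi$ be the subgroup which acts on $\pi/R'$ by inner
automorphisms. It has finite index and contains $\pi$, and the composite
$$\sigma:\Pi'\to Inn(\pi/R')\to\pi/R$$
extends the projection of $\pi$.

The homomorphisms $\rho$ and $\bar\rho\sigma$ from $\Pi'$ to the finite
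group $Q$ agree on $\pi$. Hence they agree on a subgroup of finite index
which contains $\pi$. This subgroup is the fundamental group of the
pullback of $C$ to a finite cover of $B$, and there
$y=\sigma^*\bar\rho^*z=0$.
\end{proof}

\end{document}
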